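\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\opt}{\beta^*}
\newcommand{\RI}{\textsc{Reach Improvement}}

\title{The Optimal Exponent for Improving Reach in Probabilistic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a probabilistic graph, each edge is active independently with its own
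probability. The \emph{reach} of a set of sources is the smallest probability
with which a source is connected to a vertex, and \RI{} asks for $k$ new edges
that maximize it. Let $\opt$ be the optimum and $\amin$ the least edge
probability. Up to factors polynomial in $\amin/k$, Bhaskara et al.\ obtained
reach $(\opt)^4$ when one vertex or every vertex is a source, and $(\opt)^8$ in
general. Their lower bounds on the exponent were $4/3$ and $6/5$ in the two
special cases.

We show that the optimal exponent is $2$. For every source set, a greedy
algorithm adds at most $k$ edges and achieves reach
$\Omega(\amin^2(\opt)^2/k^4)$. With $(1+\eta)k$ edges, for any fixed $\eta>0$, it
achieves $\Omega(\amin^2(\opt)^2)$. In the other direction, it is NP-hard to
achieve $(\opt)^{2-\varepsilon}/\mathrm{poly}(n)$, even with $ck\log n$ edges for
a small constant $c>0$. The same reduction shows that the known factor $2$ for
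minimizing the diameter of a graph by adding $k$ edges is optimal.
\end{abstract}

\section{Introduction}

Suppose that each link of a network works only with some probability,
independently of the others, and that we can afford $k$ new links. This paper is
about where to put them so that the worst-served user is served as well as
possible. The question arises both in network reliability and in the study of
fair access to information in social networks.

The \emph{proximity} $\cP_G(u,v)$ of two vertices in a probabilistic graph $G$ is
the probability that a path of active edges joins them. The \emph{reach} of a set
$V_s\subseteq V$ of sources is
\[
\beta_G(V_s)=\min_{s\in V_s}\ \min_{v\in V}\ \cP_G(s,v).
\]
In \RI{}, we add at most $k$ edges so as to maximize this quantity. Bashardoust et
al.~\cite{bash} introduced the case $V_s=V$ and studied it experimentally.

The first guarantees, and the best that we know of, are due to Bhaskara, Crane,
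Jain, Mazumder, Sullivan and Yalamanchili~\cite{source}. Let $\opt$ be the optimal
reach, and let $\amin$ be a lower bound on all edge probabilities. Their main
theorem achieves reach $\Omega(\amin^4(\opt)^4/k^8)$ for $V_s=V$. They also obtain
exponent $4$ for a single source and exponent $8$ for arbitrary sources. They
reach exponent $2$ for $V_s=V$, but only at the price of a factor $9^k$. On the
negative side, they rule out exponents below $6/5$ for $V_s=V$ and below $4/3$ for
a single source. We close all of these gaps.

\subsection{Our Results}

Our main result holds for every source set.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
There is a polynomial-time algorithm for \RI{} that adds at most $k$ edges and
achieves reach
\[
\frac{\amin^2\,(\opt)^2}{\bigl(7(k+2)\bigr)^4}.
\]
If it may add $(1+\eta)k$ edges, where $0<\eta\le 1$, it achieves reach
$(\eta/21)^4\amin^2(\opt)^2$.
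\end{theorem}

Like~\cite{source}, we describe our algorithms using an oracle for proximities.
The oracle can be replaced by the approximation scheme of Feng, Fu and
Guo~\cite{ffg}. This makes the algorithm randomized and costs a factor
$1-\varepsilon$.

The analysis has two parts. First, we take $k+2$ disjoint balls in the proximity
metric and view the optimal edges as a multigraph on these balls. At least two of
its components are trees. In a tree, a route from the root is determined by where
it ends, so there is no exponential union bound. With the right choice of roots,
the two roots stay far apart after the augmentation. This is the \emph{Anchor
Lemma}, and it settles the cases $V_s=V$ and $|V_s|=1$.

Second, for arbitrary sources we must divide the budget between serving the
sources and serving the other vertices. We try one greedy solution for each
division. If all of them were poor, we could deform a family of balls, one ball at
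a time, until the Anchor Lemma separated a source from some vertex in the optimal
graph.

The exponent cannot be improved, even with a considerably larger budget.

\begin{theorem}[Informal version of Theorem~\ref{thm:hard}]
For every $\varepsilon>0$ there is $c>0$ such that it is NP-hard to achieve reach
$(\opt)^{2-\varepsilon}/\mathrm{poly}(n)$ with $ck\log n$ edges. This holds for
$V_s=V$ and for $|V_s|=1$, with uniform edge probabilities.
\end{theorem}

The logarithm has the right order, since~\cite{source} achieves exponent $1$ with
$O(k\log n)$ edges.

Finally, the factor $k^{-4}$ is a serious loss when $\opt$ is large. We can avoid
it, without exceeding the budget, by returning to the exponents of~\cite{source}.

\begin{theorem}[Informal version of Theorem~\ref{thm:free}]
With at most $k$ edges, one can achieve reach $\Omega(\amin^4(\opt)^4)$ if $V_s=V$
or $|V_s|=1$, and $\Omega(\amin^4(\opt)^8)$ in general. The implied constants are
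absolute.
\end{theorem}

\paragraph{What remains open.}
We determine the exponent of $\opt$, but not the best accompanying factor. In
particular, we do not know whether exponent $2$ is possible with at most $k$ edges
and no dependence on $k$. Our results give any two of these three properties.

\subsection{Related work}

The shortest-path analogue of the case $V_s=V$ is \textsc{Diameter
Reduction}~\cite{lms,dz,bgp}. Bil\`o, Gual\`a and Proietti~\cite{bgp} obtained
diameter $2D^*+2$, where $D^*$ is the optimum, and proved bicriteria hardness for
ratios approaching $5/3$. They show that one new edge removes at most one point
from a well-separated set. In~\cite{source} this argument is adapted to proximity,
with a loss of a factor $3$ per edge. The Anchor Lemma is a version that handles
all the edges at once. We also take two ideas from~\cite{source}: splitting paths
with the van den Berg--Kesten inequality, and halving a set of centers by
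two-coloring it.

Our greedy rule is the farthest-point traversal of Gonzalez~\cite{gon}, with
distance to a set measured by the probability of connecting to it. Fish et
al.~\cite{fish} used this rule as a heuristic for fair seeding. Serving the more
demanding points first is familiar from priority $k$-center~\cite{ples}.
Ceccarello et al.~\cite{cec} observed that proximity gives a metric and obtained a
quadratic guarantee for $k$-center in it.

We use the Kozma--Nitzan inequality~\cite{kn}, which was proved in 2026. In the
main theorem it affects only the power of $k$: classical inequalities already give
exponent $2$, with a further loss of $O(k^2)$ (Appendix~\ref{app:classical}).

Our lower bound is closest to that of Jin, Kirkpatrick, Vassilevska Williams and
Wein~\cite{jin}. They show, under ETH, that the factor $2$ for $k$-center in
unweighted graphs cannot be beaten even with additive error. As they do, we reduce
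from \textsc{Set Cover} and let its gap absorb a constant-factor loss in the number
of sets. Our gadget is different from their recursive one.

\section{Preliminaries}

A probabilistic graph is a connected simple undirected graph $G=(V,E)$ on $n$
vertices, with a probability $\alpha_e\in[\amin,1]$ for every pair
$e\in\binom V2$, where $\amin>0$. Each edge $e$ of the graph is active
independently with probability $\alpha_e$.

\begin{center}
\begin{tabular}{@{}lp{0.8\textwidth}@{}}
\multicolumn{2}{@{}l}{\RI}\\[3pt]
\textbf{Input:} & A probabilistic graph $G$, a nonempty set $V_s\subseteq V$, and an integer $k\ge1$.\\
\textbf{Task:} & Choose at most $k$ non-edges $S$ so that $\beta_{G+S}(V_s)$ is as large as possible.
\end{tabular}
\end{center}

Fix an optimal solution $S^*$. Let $G^*=G+S^*$ and $\opt=\beta_{G^*}(V_s)$, and
let $U$ be the set of endpoints of $S^*$, so that $|U|\le 2k$. Probabilities
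without a subscript refer to $G$. We write $v\lr A$ for the event that an active
path joins $v$ to some vertex of the set $A$. The probability of this event is a
proximity in the graph with $A$ contracted, so the oracle can compute it.

We need three correlation inequalities.

\begin{fact}[Harris~\cite{harris}]\label{fact:harris}
Increasing events are positively correlated. In particular,
$\Pr[u\lr A]\ge\cP(u,v)\Pr[v\lr A]$ and $\cP(u,w)\ge\cP(u,v)\cP(v,w)$.
\end{fact}

\begin{fact}[van den Berg--Kesten~\cite{bk}]\label{fact:bk}
The probability that several increasing events are witnessed by pairwise disjoint
sets of active edges is at most the product of their probabilities.
\end{fact}

\begin{fact}[Kozma--Nitzan inequality]\label{fact:kn}
For every vertex $x$ and all nonempty sets $A,B\subseteq V$,
\[
\Pr[x\lr B]\ \ge\ \Pr[x\lr A]\cdot\min_{a\in A}\Pr[a\lr B].
\]
\end{fact}

For $|B|=1$, Fact~\ref{fact:kn} is Conjecture~1 of~\cite{kn}. The general case
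follows by contracting $B$, and is also contained in~\cite[Corollary~1]{jls}. The
first proofs were AI-generated; see~\cite{bl} for a formalization
and~\cite{br,gou} for written proofs.

Let $\omega=\min_{u,v\in V}\cP_{G^*}(u,v)$. If $V_s=V$, then $\omega=\opt$. For
any source set, applying Fact~\ref{fact:harris} through a source gives
\begin{equation}\label{eq:omega}
\omega\ge(\opt)^2 .
\end{equation}

All of our solutions are stars. For $s\in C\subseteq V$, the \emph{star on $C$
centered at $s$} consists of the pairs $sc$, with $c\in C\setminus\{s\}$, that are
not already edges.

\begin{lemma}\label{lem:star}
If $S$ is the star on $C$ centered at $s$, then
$\cP_{G+S}(s,v)\ge\amin\Pr[v\lr C]$ for every $v$.
\end{lemma}
\begin{proof}
Reveal the edges that have an endpoint outside $C$. They determine whether
$v\lr C$, and if so they contain an active path from $v$ to some $c\in C$. Either
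$c=s$, or the edge $cs$ of $G+S$ is unrevealed and is active with probability at
least $\amin$.
\end{proof}

\section{A Quadratic Approximation for \RI}

We treat the exact budget and larger budgets together. Fix an integer $m\ge0$, the
number of extra edges allowed, and put
\[
r=k+m,\qquad N=r+2,\qquad K=\Bigl(\frac{7N}{m+1}\Bigr)^2 .
\]

\begin{theorem}\label{thm:main}
For every instance of \RI{} and every $m\ge 0$, Algorithm~1 makes $O(rn)$ oracle
calls and returns a set $S$ of at most $k+m$ edges with
\[
\beta_{G+S}(V_s)\ \ge\ \frac{\amin^2(\opt)^2}{K^2}
\ =\ \amin^2(\opt)^2\Bigl(\frac{m+1}{7(k+m+2)}\Bigr)^4 .
\]
Without an oracle, for every $\varepsilon>0$, a randomized polynomial-time
algorithm achieves $1-\varepsilon$ times this bound with high probability.
\end{theorem}

Taking $m=0$ gives the first bound in the introduction. Taking
$m=\lfloor\eta k\rfloor$ gives the second, since then
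$N/(m+1)\le 1+2/\eta\le3/\eta$.

The obstruction to a good augmentation is a long list of well-separated vertices.

\begin{definition}
A \emph{packing} is a list of vertices $x_1,x_2,\dots$ with \emph{levels}
$1>\lambda_{x_1}\ge\lambda_{x_2}\ge\dots>0$, such that for every $i$,
\begin{equation}\label{eq:pack}
\Pr[x_i\lr\{x_1,\dots,x_{i-1}\}]\le\lambda_{x_i}^2 .
\end{equation}
An \emph{entry} of the packing is one of its vertices together with its level.
\end{definition}

The vertices of a packing are distinct, and any two of them satisfy
$\cP(x,y)\le\lambda_x\lambda_y$. The next lemma says that some of this separation
survives in $G^*$. We prove it in Section~\ref{sec:anchor}.

\begin{lemma}[The Anchor Lemma]\label{lem:anchor}
In every packing with $N$ entries, some entries can be designated as
\emph{anchors} so that the following hold.
\begin{enumerate}[(i)]
\item Each such packing has at least two anchors.
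\item Distinct anchors $x,y$ of a packing satisfy $\cP_{G^*}(x,y)\le K\lambda_x\lambda_y$.
\item If a set of $N-1$ entries belongs to two such packings, then one of these
entries is an anchor in both.
\end{enumerate}
\end{lemma}

\subsection{Warm-up: One Source or All Sources}

Parts (i) and (ii), with every level equal to $\sqrt\mu$, give the following. (The
statement is trivial for $\mu\ge1$.)

\begin{corollary}\label{cor:uniform}
If $\mu>0$ and $x_1,\dots,x_N$ satisfy $\Pr[x_i\lr\{x_1,\dots,x_{i-1}\}]\le\mu$
for every $i$, then $\omega\le K\mu$.
\end{corollary}

Start from a source $x_1$, and repeatedly append the vertex that is least likely
to be connected to the current list. These minimum probabilities never decrease.
By Corollary~\ref{cor:uniform}, the one attained by $x_{r+2}$ is at least
$\omega/K$. So by Lemma~\ref{lem:star}, the star on $\{x_1,\dots,x_{r+1}\}$
centered at $x_1$ gives every vertex proximity at least $\amin\omega/K$ to $x_1$.

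For $V_s=V$ the reach is then at least $(\amin\opt/K)^2$, as
Theorem~\ref{thm:main} requires. For a single source, \eqref{eq:omega} gives the
stronger bound $\amin(\opt)^2/K$. For arbitrary sources this argument yields only
exponent $4$, because it uses both \eqref{eq:omega} and a detour through $x_1$.

\subsection{Arbitrary Sources: Proof of Theorem~\ref{thm:main}}

We first spend all the centers on sources. We then take them back one at a time,
in reverse order, and give each to the vertex that is currently worst served.
Repeated vertices are allowed.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.}
\begin{enumerate}
\item Let $s_1$ be any source. For $i=1,\dots,r+1$, let $s_{i+1}$ be a source $s$
that minimizes $\Pr[s\lr\{s_1,\dots,s_i\}]$, and let $a_i$ be the minimum.
\item For $i=r+1,r,\dots,1$, set
$C_i=\{s_1,\dots,s_i\}\cup\{y_{i+1},\dots,y_{r+1}\}$. Let $y_i$ be a vertex $v$
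that minimizes $\Pr[v\lr C_i]$, and let $b_i$ be the minimum.
\item Choose $i$ to maximize $a_ib_i$. Return the star on $C_i$ centered at $s_1$.
\end{enumerate}
\end{minipage}}
\end{center}

The star has at most $r$ edges. By Lemma~\ref{lem:star}, it gives every source
proximity at least $\amin a_i$ to $s_1$, and every vertex proximity at least
$\amin b_i$ to $s_1$. By Fact~\ref{fact:harris}, the reach is at least
$\amin^2a_ib_i$. The oracle version of Theorem~\ref{thm:main} therefore follows
from the next proposition. Appendix~\ref{app:oracle} removes the oracle.

\begin{proposition}\label{prop:sweep}
Let $s_1,\dots,s_{r+2}$ be sources, let $y_1,\dots,y_{r+1}$ be vertices, and define
$C_i$ as in Algorithm~1. Suppose that $0<a_1\le\dots\le a_{r+1}\le1$ and that, for
$1\le i\le r+1$,
\[
\Pr[s_{i+1}\lr\{s_1,\dots,s_i\}]\le a_i,\qquad \Pr[y_i\lr C_i]\le b_i .
\]
Then $\max_i a_ib_i\ge(\opt/K)^2$.
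\end{proposition}

\begin{proof}
Let $\tau=\max_i\sqrt{a_ib_i}>0$, and suppose that $K\tau<\opt$. In particular,
$\tau<1/K<1$.

Call a packing with $N$ entries, each colored red or blue, \emph{balanced} if its
red vertices are sources and $\lambda_x\lambda_y\le\tau$ whenever $x$ is red and
$y$ is blue. All anchors of a balanced packing have the same color. Otherwise
Lemma~\ref{lem:anchor}(ii) would give a source and a vertex with proximity at most
$K\tau<\opt$ in $G^*$. We call this color the \emph{type} of the packing. By
Lemma~\ref{lem:anchor}(iii), two balanced packings that share $N-1$ colored
entries have the same type.

Put $a_0=0$ and $a_{r+2}=1$. For $1\le i\le r+2$, let
$I_i=[a_{i-1},a_i]\cap[\tau,1/K]$. For $\theta\in I_i$, define the list
\[
X(i,\theta)=\bigl(\ \underbrace{s_1,\dots,s_i}_{\text{red, level }\sqrt\theta}\ ,\
\underbrace{y_{r+1},y_r,\dots,y_i}_{\text{blue, level }\tau/\sqrt\theta}\ \bigr).
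\]
It has $N$ entries, and its levels satisfy
$1>\sqrt\theta\ge\sqrt\tau\ge\tau/\sqrt\theta$. For $j\le i$, the probability that
$s_j$ is connected to an earlier entry is at most $a_{j-1}\le a_{i-1}\le\theta$.
For $j\ge i$, the entries before $y_j$ lie in $C_j$, so the corresponding
probability is at most
\[
b_j\le\tau^2/a_j\le\tau^2/a_i\le\tau^2/\theta .
\]
Thus $X(i,\theta)$ is a balanced packing. We show in two steps that all of these
packings have the same type.

\emph{Changing $\theta$.} Let $\theta'<\theta$ both lie in $I_i$. Starting from
$X(i,\theta)$, lower the red levels to $\sqrt{\theta'}$ one at a time, from last
to first. Then raise the blue levels to $\tau/\sqrt{\theta'}$ one at a time, from
first to last. The levels remain nonincreasing along the list. Red levels are
always at least $\sqrt{\theta'}$ and blue levels at least $\tau/\sqrt\theta$, so
\eqref{eq:pack} holds throughout. The product of a red and a blue level never
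exceeds $\tau$, because the red levels move first. So every intermediate list is a
balanced packing, and $X(i,\theta')$ has the same type as $X(i,\theta)$.

\emph{Changing $i$.} If $I_{i-1}$ and $I_i$ are both nonempty, they share the
point $\theta=a_{i-1}$. The packing $X(i-1,\theta)$ is obtained from $X(i,\theta)$
by deleting $s_i$ and appending $y_{i-1}$, so the two have the same type.

The nonempty intervals $I_i$ have consecutive indices and cover $[\tau,1/K]$.
Hence all the packings $X(i,\theta)$ have one type. It is not red: at
$\theta=\tau$, two red anchors would be sources with proximity at most
$K\tau<\opt$ in $G^*$. It is not blue: at $\theta=1/K$, two blue anchors would
have proximity at most $K\cdot K\tau^2<(\opt)^2$ in $G^*$, contrary to
\eqref{eq:omega}. This is a contradiction.
\end{proof}

\subsection{Proof of the Anchor Lemma}\label{sec:anchor}

Fix a packing $X$ with $N$ entries. For $x\in X$, define the ball and the
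\emph{leakage}
\[
B_x=\{v:\cP(x,v)>\lambda_x\},\qquad
\sigma_x=\frac{\Pr[x\lr U\setminus B_x]}{\lambda_x}.
\]
We have $x\in B_x$. The balls are disjoint, since a common vertex of $B_x$ and
$B_y$ would give $\cP(x,y)>\lambda_x\lambda_y$. The \emph{weight} of a set
$T\subseteq X$ is $W(T)=\sum_{x\in T}(1+\sigma_x)$.

\begin{claim}\label{cl:weight}
$W(X)\le 7N$.
\end{claim}
\begin{proof}
Write $\lambda_i,B_i,\sigma_i$ for the data of $x_i$, and let
$X_{<i}=\{x_1,\dots,x_{i-1}\}$. Define
\[
A_i=\{u\in U:\Pr[u\lr X_{<i}]\ge\lambda_i\},\qquad D_i=U\setminus(A_i\cup B_i).
\]
Let $\mathcal E_{u,i}$ be the event that $u$ is connected to $x_i$ but not to
$X_{<i}$. If $x_i\lr U\setminus B_i$, then $x_i\lr X_{<i}$, or $x_i\lr A_i$, or
$\mathcal E_{u,i}$ occurs for some $u\in D_i$. The first event has probability at
most $\lambda_i^2\le\lambda_i$. By Fact~\ref{fact:kn}, the second has probability
at most $\lambda_i^2/\lambda_i=\lambda_i$. Hence
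\[
\sigma_i\le 2+\sum_{u\in D_i}\frac{\Pr[\mathcal E_{u,i}]}{\lambda_i}.
\]
Fix a vertex $u$ that lies in some $D_i$, and let $j$ be the largest such index.
The events $\mathcal E_{u,i}$ are disjoint and the levels are nonincreasing. Since
$u\notin A_j\cup B_j$, we get
\[
\sum_{i:\,u\in D_i}\frac{\Pr[\mathcal E_{u,i}]}{\lambda_i}
\le\frac{\Pr[u\lr X_{<j}]+\cP(u,x_j)}{\lambda_j}\le 2 .
\]
Summing over $u$ gives $W(X)\le 3N+2|U|\le 3N+4k\le7N$.
\end{proof}

We now form a multigraph $H$ on $X\cup\{\bot\}$. Map the vertices of each ball
$B_x$ to $x$, and map all other vertices to $\bot$. The edges of $H$ are the images
of the edges of $S^*$, with loops and parallel edges kept. A \emph{free tree} is a
component of $H$ that is a tree and does not contain $\bot$. The graph $H$ has
$N+1$ nodes and at most $k$ edges, and a component that is not a tree has at least
as many edges as nodes. So there are at least $N-k=m+2$ free trees.

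For $v\in B_z$, let $h(v)=\cP(z,v)/\lambda_z$. Fact~\ref{fact:harris} gives the
following bounds, for $w,u\in B_z$ and $w'\in B_{z'}$ with $z'\ne z$:
\begin{equation}\label{eq:depth}
\cP(w,u)\le\frac{h(u)}{h(w)},\qquad
\cP(w,w')\le\frac1{h(w)h(w')},\qquad
\Pr[w\lr U\setminus B_z]\le\frac{\sigma_z}{h(w)}.
\end{equation}
The middle bound uses
$\cP(z,w)\cP(w,w')\cP(w',z')\le\cP(z,z')\le\lambda_z\lambda_{z'}$.

A free tree $T$ has no cycles. So there is a function $\pi:T\to(0,\infty)$, unique
up to scaling, such that
\begin{equation}\label{eq:pi}
\pi(z)h(u)=\pi(z')h(u')\quad\text{whenever } uu'\in S^*,\ u\in B_z,\ u'\in B_{z'},\ z,z'\in T.
\end{equation}
The \emph{root} of $T$ is the node that maximizes $\pi$, with ties broken by a
fixed order on $V$.

\begin{claim}\label{cl:roots}
If $x$ and $y$ are the roots of distinct free trees $T$ and $T'$, then
$\cP_{G^*}(x,y)\le W(T)W(T')\lambda_x\lambda_y$.
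\end{claim}
\begin{proof}
For $z\in T$, let $x=z_0,z_1,\dots,z_j=z$ be the path from $x$ to $z$ in $T$. Its
edges come from edges $u_iw_{i+1}\in S^*$ with $u_i\in B_{z_i}$ and
$w_{i+1}\in B_{z_{i+1}}$. Put $w_0=x$ and $w(z)=w_j$, and call the connections
$w_i\lr u_i$, for $0\le i<j$, the \emph{route to $z$}. By \eqref{eq:depth},
\eqref{eq:pi} and the choice of root,
\begin{equation}\label{eq:route}
\prod_{i<j}\cP(w_i,u_i)\le\prod_{i<j}\frac{h(u_i)}{h(w_i)}
=\frac{h(w(z))}{h(x)}\cdot\frac{\pi(z)}{\pi(x)}\le\lambda_x\,h(w(z)).
\end{equation}
Define $w(z')$ and the route to $z'$ in the same way for $z'\in T'$, starting from
$y$.

Consider a simple active path from $x$ to $y$ in $G^*$. Deleting its edges in
$S^*$ leaves a sequence of disjoint paths of $G$, which we call \emph{pieces}. A
piece may be a single vertex. Call a piece \emph{local} if its two ends lie in the
same ball.

The edges of $S^*$ that follow an initial run of local pieces form a walk in $H$
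from $x$ with no repeated edge. Such a walk is a path in $T$. Since $y\notin T$,
some piece is not local. The first non-local piece therefore starts at $w(z)$ for
some $z\in T$, and the pieces before it witness the route to $z$. Symmetrically,
the last non-local piece ends at $w(z')$ for some $z'\in T'$, and the pieces after
it witness the route to $z'$.

If these two non-local pieces coincide, that piece witnesses $w(z)\lr w(z')$.
Otherwise, the first ends in $U\setminus B_z$ and the last starts in
$U\setminus B_{z'}$. They then witness $w(z)\lr U\setminus B_z$ and
$w(z')\lr U\setminus B_{z'}$. In both cases all the witnesses are edge-disjoint.
A union bound over $z$ and $z'$, together with Fact~\ref{fact:bk},
\eqref{eq:depth} and \eqref{eq:route}, gives
\[
\cP_{G^*}(x,y)\le\sum_{z\in T}\sum_{z'\in T'}
\lambda_xh(w(z))\cdot\lambda_yh(w(z'))\cdot
\frac{1+\sigma_z\sigma_{z'}}{h(w(z))\,h(w(z'))}
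\le\lambda_x\lambda_yW(T)W(T').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Call a free tree \emph{light} if its weight is at most $7N/(m+1)=\sqrt K$. The
anchors are the roots of the light free trees. By Claim~\ref{cl:weight}, at most
$m$ of the at least $m+2$ free trees fail to be light. This proves (i), and
Claim~\ref{cl:roots} proves (ii).

For (iii), note that a set $T$ of entries is a free tree exactly when every edge
of $S^*$ that meets $\bigcup_{z\in T}B_z$ has both ends there, and these edges form
a tree on $T$. This condition, the weight of $T$ and the root of $T$ depend only on
the entries in $T$, and not on the rest of the packing. The first packing has two
light free trees, so one of them consists of shared entries. Its root is an anchor
in both packings.
\end{proof}

\section{An Approximation Independent of $k$}

Here we combine Corollary~\ref{cor:uniform} with the halving step
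of~\cite{source}. Fact~\ref{fact:kn} takes the place of the triangle inequality.

\begin{theorem}\label{thm:free}
There is a polynomial-time algorithm that adds at most $k$ edges and achieves
reach $\Omega(\amin^4(\opt)^4)$ if $V_s=V$, reach $\Omega(\amin^2(\opt)^4)$ if
$|V_s|=1$, and reach $\Omega(\amin^4(\opt)^8)$ in general. The implied constants
are absolute.
\end{theorem}

\begin{proof}
Fix a source $s$ and a threshold $\mu<1$, and start with the list $X=(s)$. While
some vertex $v$ has $\Pr[v\lr X]<\mu$, append the one for which this probability is
largest. Abort if $X$ grows to $2k+2$ vertices.

Each appended vertex has $\Pr[v\lr X]\ge\amin\mu$ when it is appended. To see
this, follow a path in $G$ from a vertex below the threshold to $X$. The last
vertex on it that is below the threshold has a neighbor that is not, and
Fact~\ref{fact:harris} applies.

For $m=k$ we have $N=2k+2$ and $K=196$. By Corollary~\ref{cor:uniform}, the
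procedure can abort only if $\omega\le196\mu$. We try $\mu=\frac12,\frac14,\dots$
and keep the first run that does not abort. This takes
$O(1+n\log(1/\amin))$ runs, and yields $\mu\ge\omega/392$ and $|X|\le 2k+1$. Every
vertex now has $\Pr[v\lr X]\ge\mu$.

Next we split $X$ into two sides, processing it in order and placing $s$
arbitrarily. Each later vertex is connected to one of the two current sides with
probability at least $\amin\mu/2$, and we put it on the other side. Let $Y$ be the
smaller side together with $s$. Then $|Y|\le k+1$, and
$\Pr[x\lr Y]\ge\amin\mu/2$ for every $x\in X$. By Fact~\ref{fact:kn},
$\Pr[v\lr Y]\ge\amin\mu^2/2$ for every $v\in V$.

The star on $Y$ centered at $s$ thus gives every vertex proximity
$\Omega(\amin^2\omega^2)$ to $s$, and every pair of vertices proximity
$\Omega(\amin^4\omega^4)$. The three bounds follow from \eqref{eq:omega} and from
$\omega=\opt$ when $V_s=V$.
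\end{proof}

\section{Lower Bounds}

In this section algorithms have no oracle, and all pairs have the same probability
$\alpha$.

\begin{theorem}\label{thm:hard}
Fix a rational $\alpha\in(0,1)$ and constants $\varepsilon\in(0,1)$ and $d\ge0$.
There is $c>0$ such that, unless $\mathsf P=\mathsf{NP}$, no polynomial-time
algorithm for \RI{} adds at most $k\lceil c\ln n\rceil$ edges and guarantees reach
at least $(\opt)^{2-\varepsilon}n^{-d}$. This holds both for $|V_s|=1$ and for
$V_s=V$. The same is true of randomized algorithms unless
$\mathsf{NP}=\mathsf{RP}$.
\end{theorem}

We use the following result~\cite{rs,ds}. For some constant $c_0>0$, it is NP-hard
to approximate \textsc{Set Cover} within a factor $c_0\ln\nu$, where $\nu$ is the
number of sets plus the number of elements.

The usual reduction joins each element to its sets by long paths. The interior
vertices of these paths must also be served, which makes good solutions worse and
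shrinks the gap. We replace the paths by a gadget in which \emph{every} vertex is
as close to the relevant sets as the element itself is.

\paragraph{The gadget.}
Let $\cF$ be a family of sets that covers its universe, and fix an integer
$R\ge5/\varepsilon$. Add a new element $e_0$ to every set. For each element $e$,
including $e_0$, the \emph{cell} of $e$ has a vertex $(e,g)$ for every function
$g:\cF\to\mathbb Z_{\ge0}$ that is supported on sets containing $e$ and has
$\sum_Fg(F)\le R$. Two vertices $(e,g)$ and $(e,g')$ are adjacent if
$\|g-g'\|_\infty=1$.

For each $F\in\cF$, identify the vertices $(e,R\mathbf 1_F)$, over all $e\in F$,
into one \emph{set vertex} $v_F$. Call the resulting graph $J$, and write
$o_e=(e,0)$. The graph $J$ has at most $\nu^{R+1}$ vertices.

To each vertex $w$ of $J$ we attach a family $\Sigma(w)$ of at most $R+1$ sets. Let
$\Sigma(v_F)=\{F\}$. For any other vertex $w=(e,g)$, let $\Sigma(w)$ be the support
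of $g$ together with one set that contains $e$.

\begin{claim}\label{cl:gadget}
\begin{enumerate}[(a)]
\item If $e\in F$, then every vertex in the cell of $e$ is within distance $R$ of $v_F$.
\item If no set of $\Sigma(w)$ contains $e$, then $\operatorname{dist}_J(o_e,w)\ge2R$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) While $g(F)<R$, increase $g(F)$ by one and decrease every other positive
coordinate by one. If there is another positive coordinate, the sum does not grow.
If there is none, the new sum is $g(F)+1\le R$. So each step follows an edge of the
cell, and we arrive at $v_F$ within $R$ steps.

(b) The vertex $w$ lies outside the cell of $e$. A path from $o_e$ to $w$ therefore
passes through some $v_F$ with $e\in F$. The coordinate $g(F)$ changes by at most
one along each edge, and it takes the values $0,R,0$ at $o_e,v_F,w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
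\emph{The instance.} Take two copies of $J$ and identify their vertices $o_{e_0}$
into one vertex $s$. By Claim~\ref{cl:gadget}(a) this graph is connected. Let $n_0$
be its number of vertices. Form $G$ by replacing each edge with a path of $L$
edges, where $L\ge2$ is the least integer with
\[
\alpha^L\le n_0^{-R}\qquad\text{and}\qquad\alpha^L<(n_0^2L)^{-d}.
\]
Then $L=O(\log n_0)$ and $n\le n_0^2L$, so $\ln n=O(\ln\nu)$ and
$n^{-d}>\alpha^L$. For a vertex $w$ inside the path that replaces $w_1w_2$, put
$\Sigma(w)=\Sigma(w_1)\cup\Sigma(w_2)$.

Let $\kappa$ be the size of a minimum cover; the reduction tries every value. Set
$k=2\kappa$. We treat the two cases together, putting $j=1$ if $V_s=\{s\}$ and
$j=2$ if $V_s=V$.

\emph{A small cover gives large reach.} In both copies, join $s$ to the set
vertices of a minimum cover. By Claim~\ref{cl:gadget}(a), every vertex is then
within distance $L/2+RL+1\le(R+1)L$ of $s$. Hence $\opt\ge\alpha^{j(R+1)L}$. Since
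$(2-\varepsilon)(R+1)\le2R-3$, an algorithm as in the theorem returns a set $S$
with
\begin{equation}\label{eq:yes}
\beta_{G+S}(V_s)\ge\alpha^{j(2R-3)L}n^{-d}>\alpha^{j(2R-2)L}.
\end{equation}

\emph{Large reach gives a small cover.} Let $Z$ consist of $s$ and the endpoints of
$S$. We claim that $\bigcup_{w\in Z}\Sigma(w)$ is a cover. Suppose that it misses
an element $e$.

Consider a simple path in $G$ from either copy of $o_e$, stopped at its first
vertex in $Z$. It stays in that copy, because $s\in Z$. By
Claim~\ref{cl:gadget}(b), it fully traverses at least $2R$ subdivided edges of $J$.
There are at most $n_0^{2R}$ choices for the first $2R$ of them. So the probability
that such a path is active is at most
\[
n_0^{2R}\alpha^{2RL}\le\alpha^{(2R-2)L}.
\]
Every active path in $G+S$ from $o_e$ to $s$ begins with such a path. Every active
path between the two copies of $o_e$ contains one in each copy, and the copies are
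independent. In both cases $\beta_{G+S}(V_s)\le\alpha^{j(2R-2)L}$, contrary to
\eqref{eq:yes}.

We have found a cover with at most $(2R+2)(4\kappa\lceil c\ln n\rceil+1)$ sets. If
$c$ is a small enough constant, this is at most $c_0\kappa\ln\nu$ for all large
$\nu$. A randomized algorithm would likewise give
$\mathsf{NP}\subseteq\mathsf{BPP}$, and hence $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

The same graphs show that the algorithm of~\cite{bgp} has the best possible ratio.

\begin{corollary}
For all constants $\varepsilon\in(0,1)$ and $b\ge0$ there is $c>0$ with the
following property. Unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm
adds at most $k\lceil c\ln n\rceil$ edges to an unweighted graph and guarantees
diameter at most $(2-\varepsilon)D^*+b$, where $D^*$ is the least diameter
achievable with $k$ edges.
\end{corollary}
\begin{proof}
Use the graph above with a constant $L>\max\{b,1\}$. Then $D^*\le2(R+1)L$, so the
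algorithm achieves diameter at most $(4R-6)L+b<4RL$. If the sets attached to $Z$
missed an element $e$, the two copies of $o_e$ would be at distance at least $4RL$.
So these sets form a cover, and we conclude as before.
\end{proof}

\appendix

\section{Removing the oracle}\label{app:oracle}

Feng, Fu and Guo~\cite[Theorem~2]{ffg} give a fully polynomial randomized
approximation scheme for $\cP_G(u,v)$ in undirected graphs with arbitrary rational
edge probabilities. Apply it to contractions of $G$, and take medians of
independent runs. With high probability, every probability requested by
Algorithm~1 is then estimated within a factor $1\pm\delta$.

Let $q=(1+\delta)/(1-\delta)$. Let $a_i$ and $b_i$ be the true minima for the sets
that the algorithm builds from its estimates. Each chosen vertex attains the
corresponding minimum within a factor $q$. So Proposition~\ref{prop:sweep} applies
to the numbers $\min\{1,qa_i\}$ and $qb_i$, and gives
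$\max_ia_ib_i\ge q^{-2}(\opt/K)^2$. Choosing $i$ from estimates loses at most a
further factor $q^2$. Taking $\delta$ with $q^{-4}\ge1-\varepsilon$ completes the
proof of Theorem~\ref{thm:main}.

In the proof of Theorem~\ref{thm:free}, probabilities are only compared with $\mu$
or with each other. Using estimates that are accurate within a factor $2$ changes
each inequality there by an absolute constant. That theorem therefore also holds,
with high probability, without an oracle.

\section{Exponent two from classical inequalities}\label{app:classical}

The proof of Theorem~\ref{thm:main} uses Fact~\ref{fact:kn} only in
Claim~\ref{cl:weight}. To avoid it, put $t=\sqrt{2k}$ and define $A_i$ with the
threshold $t\lambda_i$ in place of $\lambda_i$. By Fact~\ref{fact:harris}, each
$u\in A_i$ has $\cP(x_i,u)\le\lambda_i/t$. A union bound gives
$\Pr[x_i\lr A_i]\le 2k\lambda_i/t=t\lambda_i$. The inner sum in the proof of the
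claim is now at most $t+1$, so
\[
W(X)\le N+(N+2k)(t+1)\le7Nt .
\]
The rest of the argument is unchanged, with $2kK$ in place of $K$. Algorithm~1 thus
achieves reach $\Omega(\amin^2(\opt)^2/k^6)$ with at most $k$ edges, by
Facts~\ref{fact:harris} and~\ref{fact:bk} alone.

\end{document}
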